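\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,pre]{revtex4-2}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\etal}{\textit{et al.}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Ripples and bands of inclusions on a partially wetted icicle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slightly impure icicles are rippled on the outside and contain chevron bands
of liquid inclusions that follow the ripple peaks. Existing stability theories
assume a continuous water film, and explain neither the need for impurities
nor the bands. We solve the linear stability problem for a model icicle on
which shifting rivulets wet a fraction $f$ of the surface, a fraction known to
increase with impurity concentration. Heat conducted to the dry patches damps
ripples, so that centimeter waves grow only above $f\approx0.2$. The rivulets
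widen on the upper flank of each ripple and drive it upward. For $f=1/3$, the
fastest wave is 7~mm long and its peaks trace lines at $52^\circ$ to the
icicle axis, compared with measured values of 8.5~mm and $58^\circ$. The same
heat balance gives a threshold concentration for trapping liquid. It is lowest
near the peaks, highest near the valleys, and vanishes on a smooth surface at
half coverage. Ripple onset, upward migration and the chevron pattern thus
follow from one model.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An icicle thickens as water running down its sides gives up latent heat to the
air. With distilled water the sides stay nearly smooth, while 20~ppm of salt
is enough to raise ripples about a centimeter long, which climb as the icicle
grows~\cite{chen2013}. So little salt lowers the freezing point by only a
millikelvin. Its most visible effect is on wetting. Much of a growing icicle
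is dry, the water descends in drops and short-lived rivulets, and the wetted
area increases with concentration~\cite{ladan2021,demmenie2023}.

Ladan and Morris~\cite{ladan2022} found that the ripples leave a record inside
the ice. Pockets of concentrated solution lie in crescents beneath the peaks,
and the crescents stack into chevron bands separated by clear ice. The bands
are $8.54\pm0.66$~mm apart and meet the axis at $58\pm2.8^\circ$. Above a few
hundred ppm they merge into a uniform fog. These authors interpreted the
pattern qualitatively in terms of repeated wetting and freezing, and suggested
that an averaged model of this process might account for the ripples.

The available stability
theories~\cite{ogawa2002,ueno2003,ueno2010,camporeale2017,worster2024} all
cover the ice with an unbroken film. Some give realistic wavelengths, but they
do so for pure water, on which ripples are not seen. Adding solute to a film
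model did not help, since its stability proved insensitive to
concentration~\cite{ladan2023}.

Here we construct and solve an averaged model of a partly dry icicle. The
essential point is that dry ice keeps losing heat to the air, and draws that
heat through the solid from beneath the wet patches. Cooling through the
liquid destabilizes a freezing front, whereas cooling through the solid
stabilizes it~\cite{mullins1964}. The coverage sets the balance between the
two, both for ripples and for the fine corrugations that trap liquid. To our
knowledge, this is the first stability theory of a partially wetted icicle,
and the first calculation of where its inclusions form.

The model is defined in Sec.~\ref{sec:model}. In Sec.~\ref{sec:results} we
derive its dispersion relation and its threshold for inclusions.
Sec.~\ref{sec:discussion} relates these to earlier work and identifies the
observations that remain unexplained, and Sec.~\ref{sec:conclusions}
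concludes.

\section{Model}
\label{sec:model}

We treat the side of the icicle as a vertical plane, with $x$ pointing down,
$y$ around the circumference and $z$ out of the ice. Rivulets of width $2a$
run down it at a spacing $\Lambda$, so the coverage is $f=2a/\Lambda$.
Brackets $\av{\cdot}$ denote an average over $y$, taken at the surface unless
a depth is indicated. A ripple displaces the surface by
$\eta e^{ikx+\sigma t}$ and moves each rivulet edge outward by
$\delta e^{ikx+\sigma t}$. We work to first order in $\eta$ and define
\begin{equation}
K=ka,\qquad Z=\frac{\delta/a}{k\eta}.
\end{equation}
The model consists of four assumptions.

(i) Wet and dry parts of the surface lose heat to the air at the same rate,
$q(1+k\eta e^{ikx+\sigma t})$. The second term is the usual enhancement of
diffusive loss from a protrusion~\cite{ogawa2002}.

(ii) Conduction in the ice is quasi-steady, with no flux at depth. Wet ice is
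at the melting temperature $T_m$, and dry ice does not grow.

(iii) Each rivulet is a steady lubrication flow whose edges are free to move
and meet the ice at a small fixed angle $\theta$. The water lost by freezing
over one wavelength is negligible.

(iv) The rivulets shift sideways from time to time and visit all $y$ equally.
The icicle therefore grows at the $y$-averaged freezing rate.

Impurities affect the ripples only through $f$ and $\theta$, which are inputs.
One further assumption, about trapping, is made in Sec.~\ref{sec:inclusions}.

We measure the local freezing rate $j$ in units of the mean growth speed
$V=q/\rho_iL$, where $\rho_i$ is the density of ice and $L$ the latent heat.
It is the sum of a part $j_w$ due to heat leaving through the water and a part
$j_i$ due to heat leaving through the ice. Both are zero on dry ice. Let
$u=k_i(T_m-T)/q$, where $k_i$ is the conductivity of ice. Then $u$ is
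harmonic, $u=0$ and $j_i=-\partial_zu$ on wet ice, and $\partial_zu$ equals
the scaled air flux on dry ice.

\subsection{Physical parameters}
\label{sec:parameters}

A uniform rivulet has thickness $h_0=\theta aw/2$, where $w=1-\xi^2$ and
$\xi=y/a$. Its volume flux is
$\int gh_0^3/(3\nu)\,dy=4g\theta^3a^4/(105\nu)$~\cite{duffy1995}. Sharing a
total flux $Q$ among the rivulets on an icicle of radius $R$ gives
\begin{equation}
a=\frac1\theta\left(\frac{105\,\nu Q}{4\pi Rgf}\right)^{1/3}.
\label{eq:a}
\end{equation}
We use the feed rate of 3.0~g/min from Ref.~\cite{ladan2022}, a typical radius
$R=10$~mm, and the reported contact angle
$\theta=12^\circ$~\cite{knight1967}. The viscosity of water is
$\nu=1.79$~mm$^2$/s and its thermal diffusivity is $\kappa=0.133$~mm$^2$/s.
With surface tension $\gamma$ and density $\rho$, its capillary length is
$\ell=(\gamma/\rho g)^{1/2}=2.78$~mm.

Our reference coverage is $f=1/3$. This is an illustrative choice, and we also
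give results on either side of it. It implies $a=1.355$~mm and a central depth
of 0.14~mm. For $V\approx1~\mu$m/s, the dry ice is then within about 0.5~K of
$T_m$, while the air is some 12~K colder, which supports (i). Assumptions (ii)
and (iv) require a rivulet to stay in place for longer than the conduction
time, about a second, but for less than the minute or so needed to deposit its
own depth of ice.

\section{Results}
\label{sec:results}

We will show that the dispersion relation is
\begin{equation}
\frac{\sigma}{Vk}=\Theta+\chi Z-f\mathcal A .
\label{eq:dispersion}
\end{equation}
The real number $\Theta$ describes conduction beneath a rippled surface with
straight rivulet edges. The term $\chi Z$ is the extra freezing where the
rivulets widen, and $\mathcal A$ accounts for heat carried along by the flow.
The three effects add at first order, so we calculate them separately. We then
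use them to locate the inclusions.

\subsection{Conduction beneath a ripple}
\label{sec:conduction}

On a smooth surface, the problem for $u=u_0$ is equivalent to that of shear
flow over a striped wall, solved by Philip~\cite{philip1972}. With
$\Omega=\pi(y+iz)/\Lambda$,
\begin{equation}
1-\partial_zu_0-i\partial_yu_0=
\frac{\cos\Omega}{\sqrt{\sin^2(\pi f/2)-\sin^2\Omega}} .
\label{eq:base}
\end{equation}
The right side is analytic in the ice, tends to 1 at depth, is real on the wet
strips and is imaginary on the dry ones. All the boundary conditions are
therefore met. Since $j_w=1$ on wet ice, the real part of Eq.~\eqref{eq:base}
at $z=0$ is the freezing rate $j_0(y)$. It satisfies $j_0\ge0$ and
$\av{j_0}=1$.

Now add a ripple, keeping the edges straight and supposing for the moment that
$j_w$ equals the local air flux. Measure $z$ from the displaced surface and
write $u=u_0+u_1e^{ikx+\sigma t}$. Laplace's equation becomes
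\begin{equation}
(\partial_y^2+\partial_z^2-k^2)u_1=-k^2\eta\,\partial_zu_0 ,
\end{equation}
with $u_1=0$ on wet ice and $\partial_zu_1=k\eta$ on dry ice. The change in
freezing rate is $j_1=k\eta-\partial_zu_1$, and we need only its average.

Let $\phi(y,z)$ be the decaying solution of
\begin{equation}
\begin{gathered}
(\partial_y^2+\partial_z^2-k^2)\phi=0,\\
\phi=1\ \text{(wet)},\qquad \partial_z\phi=0\ \text{(dry)}.
\end{gathered}
\label{eq:phi}
\end{equation}
The maximum principle gives $0\le\phi\le1$. Because $j_1$ vanishes on dry ice,
$\av{j_1}=\av{\phi j_1}$. Because $u_1\partial_z\phi$ vanishes on the whole
surface, Green's identity gives
\begin{equation}
\av{j_1}=k\eta\av\phi+k^2\eta\int_{-\infty}^0\av{\phi\,\partial_zu_0}\,dz .
\end{equation}
A Fourier component $e^{i\mu y}$ of $\phi$ decays into the ice at the rate
$(k^2+\mu^2)^{1/2}$. That of $\partial_zu_0$, whose surface value is $1-j_0$,
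decays at the rate $|\mu|$. Integrating each component over $z$, we find
$\av{j_1}=\Theta k\eta$, where
\begin{equation}
\Theta=\av{\phi\,(2-M*j_0)}.
\label{eq:theta}
\end{equation}
Here $*$ is convolution in $y$, and $M$ has the Fourier transform
$k/[|\mu|+(k^2+\mu^2)^{1/2}]$. Inverting it along $\mu=ik\beta$ gives
\begin{equation}
M(y)=\frac k\pi\int_0^\infty e^{-k|y|\beta}
\left(\beta-\re\sqrt{\beta^2-1}\right)d\beta .
\end{equation}
Thus $M$ is positive, decreases with $|y|$, is at most $1/(\pi ky^2)$, and has
unit integral.

Equation~\eqref{eq:theta} implies, for every $K$ and $f$,
\begin{equation}
2f-1\le\Theta\le2f-\frac12+\frac{1+\pi^2f}{2\pi K}.
\label{eq:bounds}
\end{equation}
The lower bound follows from $\av\phi\ge f$ and
$\av{\phi\,M*j_0}\le\av{j_0}=1$.

For the upper bound, note that $\phi$ minimizes
$\iint(|\nabla\phi|^2+k^2\phi^2)\,dy\,dz$ over one period, among functions
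equal to 1 on the wet strip. The minimum is
$\Lambda\av{\partial_z\phi}=k\Lambda\av\phi$. The trial function $e^{-kd}$,
with $d$ the distance to the strip, contributes $2K$ from directly beneath the
strip and at most $\pi/4$ from each side. Hence
\begin{equation}
\av\phi\le f+\frac{\pi f}{4K}.
\label{eq:phibound}
\end{equation}
Also, $M$ decreases with $|y|$, so at any wet point
$M*\phi\ge\int_0^{2a}M\,dy\ge1/2-1/(2\pi K)$. The same lower bound holds for
$\av{\phi\,M*j_0}=\av{j_0\,M*\phi}$. Inserting both estimates in
Eq.~\eqref{eq:theta} proves Eq.~\eqref{eq:bounds}.

As $K\to\infty$, Eq.~\eqref{eq:phibound} forces $\phi$ to zero on dry ice,
while $M*j_0\to j_0$ in the mean. Therefore $\Theta\to2f-1$. Conduction
amplifies all wavelengths when more than half the surface is wet, and damps
sufficiently short ones when less than half is wet.

For explicit values, we build $\phi$ from the solution for a single edge. At a
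distance $s$ into the dry side, its surface value is $\erfc\sqrt{ks}$. To
verify this, note that the transform of the surface value is
$-[k/(k+i\mu)]^{1/2}/(i\mu)$. Multiplying by $(k^2+\mu^2)^{1/2}$ gives the
transform of $\partial_z\phi$, which is analytic for $\im\mu>0$. So
$\partial_z\phi$ vanishes on the dry side.

Attaching such a tail to every edge satisfies the boundary conditions up to
terms that are exponentially small in $2K$ and $k(\Lambda-2a)$. For $f\le1/3$
these residuals are below 1\% when $K\ge1$, and below 2\% when $K\ge0.8$. The
resulting Fourier coefficients are
\begin{equation}
\begin{gathered}
\av\phi=f\left(1+\frac1{2K}\right),\\
\phi_n=\frac{\sqrt{\cos t_n}}{\pi n}\sin\left(n\pi f+\frac{t_n}2\right),
\end{gathered}
\end{equation}
where $\tan t_n=n\pi f/K$. By Mehler's integral for the Legendre polynomials,
the coefficients of $j_0$ are $J_n=(P_n+P_{n-1})/2$, evaluated at $\cos\pi f$.
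Equation~\eqref{eq:theta} becomes
\begin{equation}
\Theta=\av\phi-2\sum_{n\ge1}J_n\phi_n\frac{\cos t_n}{1+\sin t_n}.
\label{eq:thetasum}
\end{equation}
For example, at $f=1/3$ and $K=1.2$ we have $\av\phi=0.472$. The sum begins
$0.0929+0.0028+0.0019+0.0021$ and its remainder is 0.0014, so $\Theta=0.270$.
As a check, these coefficients give $\av{\phi j_0}=1.004$ at $K=1$, where the
exact value is 1.

\subsection{Effect of moving the edges}
\label{sec:edges}

At a small distance $s$ from an edge, Eq.~\eqref{eq:base} gives
$u_0\simeq N_0\sqrt s$ on the dry side and $j_0\simeq N_0/(2\sqrt s)$ on the
wet side, with $N_0^2=(2\Lambda/\pi)\cot(\pi f/2)$. Likewise
$1-\phi\simeq N\sqrt s$ on the dry side and
$\partial_z\phi\simeq N/(2\sqrt s)$ on the wet side, with $N\ge0$.

Keep the surface flat and move each edge outward by a small distance
$\Delta(x)=\re(\delta e^{ikx})$. Green's identity for the harmonic functions
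$u$ and $\phi e^{-ikx}$, together with $\partial_zu=1-j$, gives
\begin{equation}
\iint je^{-ikx}=\iint\left[(1-\phi)j-u\,\partial_z\phi\right]e^{-ikx},
\end{equation}
where the integrals cover one period of the surface in $x$ and $y$. The
bracket vanishes except between the old and new edges. Where $\Delta>0$ only
its first term survives, and the integral across the gap is, to first order,
\begin{equation}
\int_0^\Delta\frac{NN_0\sqrt s}{2\sqrt{\Delta-s}}\,ds=\frac\pi4NN_0\Delta .
\end{equation}
Where $\Delta<0$ only the second term survives, and it gives the same
expression. This is the crack-closure argument of fracture
mechanics~\cite{irwin1957}.

There are two edges in each period, so $\av{j_1}=\chi\delta/a=\chi Zk\eta$
with $\chi=\pi fNN_0/4\ge0$. The single-edge solution has $N=2(k/\pi)^{1/2}$.
In the same approximation as before,
\begin{equation}
\chi=\sqrt{Kf\cot(\pi f/2)} .
\label{eq:chi}
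\end{equation}

Equation~\eqref{eq:chi} fails when the dry strips are very narrow, but an
exact bound is available. The function $e^{kz}-\phi$ obeys the differential
equation in Eq.~\eqref{eq:phi}, vanishes on wet ice and has normal derivative
$k$ on dry ice. The function $ku_0\ge0$ is a supersolution with the same
boundary data. Hence $N\le kN_0$ and $\chi\le K\cot(\pi f/2)$, which tends to
zero as $f\to1$.

\subsection{Width of a rivulet on a rippled surface}
\label{sec:rivulet}

The liquid flux is $h^3\mathbf b/(3\nu)$, where
$\mathbf b=g\hat{\mathbf x}-\nabla p/\rho$ and the pressure $p$ is $-\gamma$
times the Laplacian of the free surface height. Write the perturbations of
thickness and pressure as $\theta\delta\,G(\xi)$ and
$(\gamma\theta\delta/a^2)\Pi(\xi)$. The pressure law and conservation of mass
become
\begin{align}
\Pi&=-G''+K^2G+E,\label{eq:pressure}\\
-(w^3\Pi')'+K^2w^3\Pi&=-i\epsilon w^2G,\label{eq:mass}
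\end{align}
where primes denote $d/d\xi$ and
\begin{equation}
B=\frac{\theta\ell^2}{a^2},\qquad
\epsilon=\frac{6K}B,\qquad
E=\frac K{\theta Z}.
\end{equation}
Zero thickness at the displaced edge requires $G(1)=1$, and the fixed contact
angle requires $G'(1)=1$.

We seek even solutions with finite pressure at the edges, $G=\sum c_nw^n$ and
$\Pi=\sum p_nw^n$. The edge conditions give $c_0=1$ and $c_1=-1/2$. Matching
powers of $w$, with $p_{-1}=0$, gives
\begin{align}
p_n={}&2(n+1)(2n+1)c_{n+1}+K^2c_n\nonumber\\
&-4(n+1)(n+2)c_{n+2}+E\delta_{n0},\label{eq:rec1}\\
-i\epsilon c_n={}&2n(2n+5)p_n+K^2p_{n-1}\nonumber\\
&-4(n+1)(n+3)p_{n+1}.\label{eq:rec2}
\end{align}
Equation~\eqref{eq:rec2} with $n=0,1$ yields $p_1=i\epsilon/12$ and
$K^2p_0=32p_2-2i\epsilon/3$. Equation~\eqref{eq:rec1} with $n=0$ then
determines $E$. Writing $\mathcal D=iKBE$, we obtain
\begin{gather}
Z=\frac{i(k\ell)^2}{\mathcal D},\label{eq:Z}\\
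\mathcal D=4+\frac{32iB}Kp_2+iKB(1-K^2+8c_2).\label{eq:D}
\end{gather}

For long waves, the remaining relations give $c_2\simeq iK/(24B)$ and
$p_2\simeq K^2/(144B^2)$, so
\begin{equation}
\mathcal D=4+iK\left(B+\frac2{9B}\right)+O(K^2).
\end{equation}
The phase of $Z$ then lies between 0 and $\pi/2$ for every $B$. Since $x$
points down, the rivulet is widest on the \textit{upper} flank of the ripple.
Physically, the high capillary pressure over a peak slows the approaching
water, which must spread to carry the same flux.

At finite $K$ we drop $c_n$ and $p_n$ for $n\ge4$, and retain
Eq.~\eqref{eq:rec1} for $n\le2$ and Eq.~\eqref{eq:rec2} for $n\le3$. With
$c=(K^2+iK/B)/24$, this leaves $c_2=c+2c_3$,
$p_3=-(K^2p_2+i\epsilon c_3)/66$, and the pair
\begin{equation}
\begin{aligned}
p_2-(30+2K^2)c_3&=K^2c,\\
\left(36+\tfrac{10}{11}K^2\right)p_2+\tfrac{32}{11}i\epsilon c_3
&=\frac{K^2}{4B^2}-\frac{3iK^3}{4B}.
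\end{aligned}
\label{eq:pair}
\end{equation}
The reference case has $B=0.88$ and $\ell^2/a^2=4.2$. At $K=1.2$ we find
$p_2=0.0101-0.0380i$, $c_2=0.0554+0.0495i$ and $Z=0.07+1.35i$. Keeping one
more order changes $\mathcal D$ by only about 0.003 at $K=1.1$.

\subsection{Heat carried by the flow}
\label{sec:advection}

In the liquid, let $U=k_w(T_m-T)/q$, where $k_w$ is the conductivity of water.
The unperturbed solution is $U=z$. The velocity along the ice is
$\mathbf b(hz-z^2/2)/\nu$, and we call its unperturbed downward component
$v_0$. Continuity and $\nabla\cdot(h^3\mathbf b)=0$ give the normal velocity
\begin{equation}
v_z=\frac{\mathbf b\cdot\nabla h}{\nu}\left(z^2-\frac{z^3}{2h}\right).
\end{equation}
To first order its amplitude is $ikv_0z\,r\delta/a$, where
\begin{equation}
r=\frac2w\left[G+\frac{2iB}K(1-w)\frac{d\Pi}{dw}\right].
\end{equation}
The quantity $r\delta/a$ is the relative change in thickness along a
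streamline. For long waves $r\to1$.

The temperature perturbation obeys $ikv_0U_1+v_z=\kappa\,\partial_z^2U_1$,
with $U_1=0$ at the ice and $\partial_zU_1=k\eta$ at the free surface. The
substitution $\psi=U_1+zr\delta/a$ removes $v_z$. In terms of $\zeta=z/h_0$,
\begin{equation}
\partial_\zeta^2\psi=i\,\mathrm{Pe}\left(3\zeta-\tfrac32\zeta^2\right)\psi,
\qquad \mathrm{Pe}=\frac{kgh_0^4}{3\nu\kappa},
\end{equation}
with $\psi(0)=0$. Let $\tau$ be the ratio of $\partial_\zeta\psi$ at the ice
to its value at the free surface. Iterating from $\psi=\zeta$ gives the
everywhere convergent series
\begin{equation}
\begin{split}
\tau^{-1}={}&1+\tfrac58i\,\mathrm{Pe}-0.0533\,\mathrm{Pe}^2
-0.00175i\,\mathrm{Pe}^3\\
&+3.0\times10^{-5}\,\mathrm{Pe}^4+\cdots,
\end{split}
\end{equation}
which also arises in film theories~\cite{ogawa2002,ueno2010}.

At the free surface $\partial_z\psi=k\eta(1+rZ)$. The perturbation of $j_w$,
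which is $\partial_zU_1$ at the ice, is therefore
$k\eta[1-(1-\tau)(1+rZ)]$. Its first term was counted in
Sec.~\ref{sec:conduction}. The rest averages to $-f\mathcal Ak\eta$, where
\begin{equation}
\mathcal A=\int_0^1(1-\tau)(1+rZ)\,d\xi .
\label{eq:A}
\end{equation}
This correction does not alter $u$, because wet ice remains at $T_m$. Adding
the three contributions and using $\sigma\eta=V\av{j_1}$ completes the
derivation of Eq.~\eqref{eq:dispersion}.

\subsection{Ripple onset, wavelength and migration}
\label{sec:ripples}

Table~\ref{tab:values} evaluates the dispersion relation for the reference
case, in which $\mathrm{Pe}=4.1Kw^4$. The entries were worked by hand from
Eqs.~\eqref{eq:thetasum}, \eqref{eq:chi}, \eqref{eq:D}, \eqref{eq:pair} and
\eqref{eq:A}, using the trapezoidal rule with step 0.2 for the last.

\begin{table*}
\caption{The dispersion relation at $f=1/3$. Here $\lambda=2\pi/k$, $\alpha$ is
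the angle between the path of a peak and the icicle axis, and $\mathcal E$
locates the inclusions through Eq.~\eqref{eq:F}.}
\label{tab:values}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$K$&$\lambda$ (mm)&$\Theta$&$\chi$&$\mathcal D$&$\mathcal A$&
$a\re\sigma/V$&$\alpha$&$\mathcal E$\\ \hline
0.8&10.6&0.407&0.680&$4.21+0.58i$&$0.17+0.60i$&0.328&$77^\circ$&$0.51-0.20i$\\
1.0&8.5&0.330&0.760&$4.33+0.49i$&$0.11+0.81i$&0.376&$65^\circ$&$0.62-0.31i$\\
1.1&7.7&0.298&0.797&$4.40+0.39i$&$0.05+0.93i$&0.397&$59^\circ$&$0.69-0.38i$\\
1.2&7.1&0.270&0.832&$4.47+0.24i$&$-0.02+1.05i$&0.405&$52^\circ$&$0.76-0.48i$\\
1.3&6.6&0.245&0.866&$4.55+0.04i$&$-0.12+1.18i$&0.387&$46^\circ$&$0.84-0.58i$\\
1.4&6.1&0.223&0.899&$4.64-0.21i$&$-0.25+1.31i$&0.327&$41^\circ$&$0.93-0.69i$\\
1.6&5.3&0.184&0.961&$4.82-0.90i$&$-0.59+1.51i$&$-0.01$&$33^\circ$&$1.20-0.92i$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

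The growth rate passes through a maximum near $K=1.2$, or
$\lambda\approx7$~mm. This wave grows by a factor $e$ for every 3.3~mm added
to the radius. Growth ceases near 5~mm because $\im\mathcal D$ has changed
sign, so that the rivulets are wider in the valleys than on the peaks. The
speed $V$ enters Eq.~\eqref{eq:dispersion} only as an overall factor. At given
coverage and flow, the wavelength is thus independent of air temperature, as
is observed~\cite{chen2013}.

Each peak moves up at the speed $\im\sigma/k$ while moving out at the speed
$V$. Its path meets the axis at an angle $\alpha$ given by
\begin{equation}
\cot\alpha=\chi\im Z-f\im\mathcal A .
\label{eq:angle}
\end{equation}
Widening of the rivulets drives the ripples up, and advection drives them
down. Widening wins throughout Table~\ref{tab:values}. The fastest wave has
$\alpha\approx52^\circ$. The measured angles are $56\pm2^\circ$ for the peaks
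and $58\pm2.8^\circ$ for the bands~\cite{ladan2022}.

Coverage controls whether the ripples grow at all. We repeated the evaluation
for other values of $f$, taking $a$ from Eq.~\eqref{eq:a}. For a 9~mm wave,
\begin{equation}
\frac{\re\sigma}{Vk}\approx-0.03,\ 0.12,\ 0.38
\quad\text{at}\quad f=\tfrac15,\ \tfrac14,\ \tfrac13 .
\end{equation}
The onset is close to $f=0.2$. Nearly all of this variation comes from
$\Theta$, which takes the values $-0.04$, $0.11$ and $0.35$. At $f=1/4$ the
growth curve is too flat to select a wavelength. At $f=1/2$ its maximum is
near 6~mm, with $\alpha\approx45^\circ$.

\subsection{Location of the inclusions}
\label{sec:inclusions}

Liquid can be trapped when the freezing front breaks up into fine cells or
dendrites~\cite{makkonen1988,chen2013}. We assume that inclusions form where
small corrugations of the front are amplified on average over many wettings.

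The local growth rate follows from the analysis of Mullins and
Sekerka~\cite{mullins1964}. Take a corrugation of amplitude $\varepsilon$,
growth rate $\omega$ and wavenumber $k'$. We suppose that it is short compared
with the liquid depth and the solute diffusion length, and neglect surface
energy. Its grooves run along the flow, so advection does not affect it. Let
$C$ be the concentration at the front, $D$ the solute diffusivity and $m$ the
freezing point depression per unit concentration.

Complete rejection of solute sets up a gradient of magnitude
$G_c=Cqj/(\rho LD)$. If $C_1$ is the perturbation of concentration on the
front, the solute and heat balances are
\begin{align}
Dk'(C_1+G_c\varepsilon)&=C(\rho_i/\rho)\,\omega\varepsilon,\\
\rho_iL\omega\varepsilon&=k'q(j_w-j_i)\varepsilon-k'(k_i+k_w)mC_1 .
\end{align}
Eliminating $C_1$ and using $j_i=j-j_w$, we obtain
\begin{gather}
\omega=k'V\,\frac{2j_w-(1-C/C_*)j}{1+C/C_*},\label{eq:omega}\\
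C_*=\frac{\rho LD}{m(k_i+k_w)} .
\end{gather}
For NaCl, $D=7.5\times10^{-10}$~m$^2$/s and $m=6.4\times10^{-5}$~K/ppm. With
$\rho L=3.34\times10^8$~J/m$^3$ and $k_i+k_w=2.78$~W/(m\,K), these give
$C_*\approx1400$~ppm.

Equation~\eqref{eq:omega} is linear in $j$ and $j_w$, and vanishes on dry ice.
Treating $C$ as uniform, we can average it directly. The mean growth rate is
positive precisely when
\begin{equation}
C>C_*(1-2F),\qquad F=\frac{\av{j_w}}{\av j}.
\label{eq:threshold}
\end{equation}
Here $F$ is the fraction of the latent heat that leaves through the liquid. On
a smooth surface $F=f$, whatever the shape of the wet patches, since their
share of the heat loss to the air equals their share of the area. The
threshold falls linearly from $C_*$ on a nearly dry icicle to \textit{zero} at
half coverage. It does not depend on the cooling rate.

On a rippled surface, the relative perturbation of $\av j$ is $\sigma\eta/V$.
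That of $\av{j_w}$ is $Zk\eta$ from the change in width, plus
$(1-\mathcal A)k\eta$ from the change in flux. Therefore
\begin{equation}
\begin{gathered}
F=f\left[1+\re\left(\mathcal Ek\eta e^{ikx+\sigma t}\right)\right],\\
\mathcal E=1+Z-\mathcal A-\frac{\sigma}{Vk}.
\end{gathered}
\label{eq:F}
\end{equation}
Let $X$ be the distance below a peak and $\eta_t$ the current ripple
amplitude. The ice being deposited is cloudy where
\begin{equation}
\cos(kX+\arg\mathcal E)>\frac{1-2f-C/C_*}{2f|\mathcal E|k\eta_t}.
\label{eq:bands}
\end{equation}

Every entry in Table~\ref{tab:values} has $\re\mathcal E>0$, so trapping is
easier on peaks than in valleys. For the fastest wave,
$\arg\mathcal E=-32^\circ$. The cloudy region is centered 0.6~mm below the
peak, less than a tenth of a wavelength from it.

Equation~\eqref{eq:bands} describes three regimes. If its right side exceeds
1, the ice is clear. If it lies between 1 and $-1$, the cloudy part of each
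growth surface is a single arc per wavelength, centered near the peak.
Successive arcs follow the peak and build up a band at the angle $\alpha$,
with clear ice near the valleys. The bands on opposite sides of a section form
chevrons with the wavelength of the ripples. As $C$ rises the clear lines
narrow, and they close when the right side reaches $-1$. This is the sequence
seen in the sections of Ref.~\cite{ladan2022}.

\section{Discussion}
\label{sec:discussion}

We first compare the mechanism with those proposed earlier, and then consider
how far it accounts for the experiments.

Ogawa and Furukawa~\cite{ogawa2002} combined enhanced cooling of the peaks
with advection in a film, and found ripples that move downward. Setting $f=1$
and $Z=0$ in Eq.~\eqref{eq:dispersion} gives $\sigma=Vk\tau$, which is their
mechanism. Ueno~\cite{ueno2003,ueno2010} obtained centimeter ripples that
climb at about $V/2$, by fixing the temperature of the free surface and
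letting that of the ice depart from $T_m$. His numbers are at least as close
to experiment as ours, but his ripples grow on pure water.
Reference~\cite{ueno2010} also includes conduction through the ice to a cooled
substrate. Worster~\cite{worster2024} analyzed how surface tension shifts the
phase of the free surface, and how advection can then drive the instability.

The new ingredient here is the dry surface. It provides a heat sink that needs
no cold substrate, and so produces an onset in coverage. It also gives the
liquid movable edges, which make ripples climb even with the ice at $T_m$. The
idea that impurities act through wetting comes from the experiments of
Refs.~\cite{ladan2021,demmenie2023}. Equations~\eqref{eq:dispersion} and
\eqref{eq:bounds} show how a change in wetting can reverse the stability of
the surface.

Two further observations fit this picture. Liquid is seen mainly on the upper
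sides of ripples~\cite{ladan2021}, where Eq.~\eqref{eq:Z} puts the widest part
of a rivulet. Steady climbing also gives way to erratic and often downward
motion at high concentration~\cite{chen2013,ladan2022}, and the coefficient
$\chi$ of the upward term vanishes as $f\to1$. The second comparison is only
suggestive, since closely packed rivulets would merge.

Ladan and Morris~\cite{ladan2022} argued that the feed water is too dilute to
form a mushy layer until freezing concentrates it in stagnant patches.
Equation~\eqref{eq:threshold} gives the concentration required, and shows that
it depends on coverage and on position along the ripple. Above half coverage
no enrichment is needed. At $f=1/3$ the mean threshold is about 470~ppm,
comparable to the 320--500~ppm at which their icicles became uniformly foggy.
Bands at much lower feed concentrations require higher coverage, steep ripples
or the enrichment that they proposed.

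The theory falls short in several respects. It does not predict $f$ or
$\theta$ from the concentration, so the onset is not obtained in ppm. Its
reference wavelength is 15--25\% below the values of 8.54 and 9.35~mm measured
from bands and from topography~\cite{ladan2022}. The maximum is broad and
moves with $f$, so the near universality of the wavelength is only partly
explained. The bands are centered slightly below the peaks, whereas
Ref.~\cite{ladan2022} places the most impurity on the upper side, where there
are stagnant pools that we have omitted. We have not derived the spacing of
the crescents or the measured ratio of 0.27 between bulk and feed
concentrations.

The assumptions also limit the accuracy. We neglected corrections of order
$\theta\approx0.2$ and $1/kR\approx0.1$, the finite thickness of the air
boundary layer, and inertia. The inertial parameter $k\bar v^2/g$, with
$\bar v$ the depth-averaged speed at the center of a rivulet, is about 0.1.
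Errors of tens of percent in the wavelength and speed are therefore to be
expected. Surface energy and finite liquid depth will raise the trapping
threshold. Rivulets with free edges can develop fast capillary waves of their
own~\cite{young1987}, which we ignore, as the film theories ignore surface
waves. Real edges may be partly pinned, which would reduce $Z$. The bounds on
$\Theta$ and the criterion~\eqref{eq:threshold} do not depend on the edge
dynamics.

The central prediction can be tested with existing dye
methods~\cite{ladan2021}. Ripple growth rates for different solutes should
depend on the solute only through the coverage and contact angle, with an
onset near one-fifth coverage under the conditions of
Sec.~\ref{sec:parameters}. In particular, the model requires that the
surfactant which failed to produce ripples in Ref.~\cite{chen2013} did not
spread the water into dense rivulets.

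\section{Conclusions}
\label{sec:conclusions}

We have derived the dispersion relation of an icicle wetted by shifting
rivulets. Conduction to the dry surface suppresses centimeter ripples at low
coverage. At higher coverage they grow, and they climb because the rivulets
widen above each peak. The wavelength and angle of climb at one-third coverage
are within about a quarter of their measured values.

The division of latent heat between water and ice also decides where liquid is
trapped. It gives the threshold $C_*(1-2F)$, and from it cloudy chevrons along
the peaks, clear lines along the valleys, and uniform fog at high
concentration. The main open problem is to calculate the coverage, and the
distribution of stagnant liquid, from the composition of the feed water.

\end{document}
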